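# The Schiffler–Whiting tilting module is a mirror image of the initial cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schiffler and Whiting attach a Jacobian algebra $A$ and a module $T$ to the two-bridge link $L[a_1,a_2]$. They prove that $T$ is tilting, that $\operatorname{End}_AT\cong A$, and that $T\mapsto A[1]$ gives a cluster automorphism of order two, realized by an explicit mutation sequence. We give a short proof of their whole theorem. The quiver mutates to a tree with two equal arms, and $T$ is the image of $A[1]$ under the symmetry exchanging these arms. The tilting property and the endomorphism algebra then follow formally from the faithfulness of $T$.

## 1. The theorem

Let $k$ be an algebraically closed field, and write $a=a_1\ge1$ and $b=a_2\ge2$. The degenerate case $b=1$ is treated in §6. The quiver $Q$ consists of an oriented cycle $W$ and two branches:

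$$W\colon\ r_0\to r_1\to\cdots\to r_b\to r_0,\qquad s_1\to\cdots\to s_a=r_b,\qquad r_0=t_0\to\cdots\to t_{a-1}.$$

Its Jacobian algebra $A$ is $kQ$ modulo the paths of length $b$ in the cycle. Thus a path is nonzero in $A$ exactly when it misses a vertex of the cycle, and there is at most one nonzero path with given source and target.

We write $P(v)$ and $I(v)$ for the indecomposable projective and injective right modules. Unlabelled maps between them are given by paths. By convention $I(s_0)=0=P(t_a)$.

Put $R=\{r_1,\dots,r_{b-1}\}$. Let $T=\bigoplus_{v\in Q_0}M(v)$, where $M(v)$ has $k$ at each vertex of the following support and the identity on each arrow within it.

| module | support |
|---|---|
| $M(r_i)$, $\ 0<i<b$ | $Q_0\setminus\{r_i\}$ |
| $M(t_j)=\ker(I(s_a)\to I(s_j))$, $\ 0\le j<a$ | $R\cup\{s_{j+1},\dots,s_a\}$ |
| $M(s_i)=\operatorname{coker}(P(t_i)\to P(t_0))$, $\ 1\le i\le a$ | $R\cup\{t_0,\dots,t_{i-1}\}$ |

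Let $\pi$ be the involution of $Q_0$ that exchanges $s_i$ with $t_{a-i}$ and fixes $R$ pointwise. For a mutation sequence $\nu$, let $\nu^\pi$ be obtained by replacing each $\mu_v$ by $\mu_{\pi v}$. Composing from right to left, put

$$\mu_R=\mu_{r_{b-1}}\cdots\mu_{r_1},\qquad \mu_S=(\mu_{s_1}\cdots\mu_{s_a})\cdots(\mu_{s_1}\mu_{s_2})(\mu_{s_1}),\qquad \mu_T=\mu_S^\pi .$$

Let $\mathcal A(Q)$ be the coefficient-free cluster algebra with initial cluster $\mathbf x=(x_v)$. Write $X_Y$ for the cluster variable of an indecomposable rigid object $Y$ of the cluster category, so that $X_{P(v)[1]}=x_v$ (see §2).

**Theorem** (Schiffler–Whiting [SW, Theorem 1.1]).

1. $T$ is a tilting and a $\tau$-tilting $A$-module.
2. $\operatorname{End}_AT\cong A$.
3. The correspondence $T\mapsto A[1]$, that is $X_{M(v)}\mapsto x_v$, defines a cluster automorphism $\sigma$ of $\mathcal A(Q)$ of order two.
4. $\sigma$ is given by $\mu=\mu_R^{-1}\mu_S\mu_T\mu_R$. Precisely, $(\mu T)_{\pi v}=P(v)[1]$ and $(\mu\mathbf x)_{\pi v}=\sigma(x_v)$.
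5. $\mathcal A(Q)$ is of acyclic type, and $\mu_RQ$ is an orientation of the three-armed tree $T_{a+1,a+1,b-1}$. The type is $\mathbb A_{2a+1}$ if $b=2$ and $\mathbb D_{b+1}$ if $a=1$. It is $\mathbb E_6$, $\widetilde{\mathbb E}_7$, $\widetilde{\mathbb E}_6$ for $(a,b)=(2,3),(3,3),(2,4)$ respectively, and wild in all other cases.

### Previous work

The only earlier proof of this theorem that I know is the original one. It computes $\tau T$ (three lemmas), checks that $\operatorname{Hom}(T,\tau T)=0$ (five lemmas), and determines the morphisms between the summands of $T$ (eight lemmas). It then shows that $\mu$ has order two by commuting mutations, and follows $T$ along $\mu$.

Bazier-Matte and Schiffler [BMS] later constructed a cluster automorphism of order two for every prime link diagram, by reducing to the Hopf link, reflecting, and rebuilding. Their mutation sequence has a dimer interpretation in [MMSV]. These results concern a different quiver, with one vertex for each segment of the diagram.

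### What is new

The contribution here is the proof. We construct an involution $g$ of the cluster category and show that $T=g(A[1])$. This makes the rigidity of $T$ and the order of $\sigma$ automatic. A short general argument (Proposition 1) and the observation that $T$ is faithful then replace the sixteen lemmas above. We compute no Hom or Ext space between summands of $T$, and no presentation of $\operatorname{End}_AT$.

The sequence $\mu$, its effect on the quiver, and the use of shifts and exchange triangles to follow it come from [SW, §7]. What we need of these is proved below. No result of [SW] is used.

## 2. Standard facts

We use the following general results. Equalities between objects mean isomorphisms.

**(F1) The category.** A quiver with potential whose Jacobian algebra $A$ is finite-dimensional has a Hom-finite 2-Calabi–Yau cluster category $\mathcal C$. It contains a cluster-tilting object $P=\bigoplus P_v$ with $\operatorname{End}P=A$ [Am]. If the potential is rigid and the quiver is mutation equivalent to an acyclic one, then $\mathcal C$ is the cluster category of that acyclic quiver [DWZ, KY, Am]. In that case, for any cluster-tilting object $Z$ with acyclic quiver $\Sigma$, there is a triangle equivalence $\mathcal C\simeq\mathcal C_\Sigma$ taking $Z$ to $k\Sigma$ [KR2].

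Rigidity means that every oriented cycle lies in the Jacobian ideal up to cyclic equivalence. It holds for our $(Q,W)$, since every oriented cycle is a rotation of a power of $W$. Lemma 2 shows that $Q$ mutates to a tree. So our $\mathcal C$ is an acyclic cluster category, and the next three facts apply. Put $U=P[1]$; this is the object called $A[1]$ in the theorem.

**(F2) Mutation** [BMRRT, BMR2, CK]. Let $Y=\bigoplus Y_v$ be cluster-tilting. An arrow $v\to w$ of its quiver stands for a map $Y_w\to Y_v$. Mutation at $v$ replaces $Y_v$ by the object $Y_v'$ in the approximation triangles

$$Y_v\to\bigoplus_{u\to v}Y_u\to Y_v'\to Y_v[1],\qquad Y_v'\to\bigoplus_{v\to w}Y_w\to Y_v\to Y_v'[1].$$

In particular $Y_v'=Y_v[1]$ at a source and $Y'_v=Y_v[-1]$ at a sink. Indecomposable rigid objects correspond bijectively to cluster variables, with $X_{U_v}=x_v$. Under this bijection, mutation of cluster-tilting objects and their quivers is mutation of seeds.

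**(F3) Modules** [BMR1, KR1]. The functor $H=\operatorname{Hom}_{\mathcal C}(P,-)$ induces an equivalence $\mathcal C/(\operatorname{add}U)\simeq\operatorname{mod}A$. This identifies modules with objects having no summand in $\operatorname{add}U$. We have $HP_v=P(v)$ and $H(P_v[2])=I(v)$, compatibly with the maps given by paths. If $Y$ is indecomposable and $HY\ne0$, then $H(Y[\pm1])=\tau^{\pm1}HY$.

**(F4) $\tau$-tilting** [AIR, Theorem 4.1 and Proposition 2.2]. If $Y$ is cluster-tilting, then $HY$ is support $\tau$-tilting. A faithful support $\tau$-tilting module is tilting and $\tau$-tilting.

## 3. Involutions give tilting modules

The following argument does not depend on our particular quiver.

**Proposition 1.** *Let $g$ be a triangle autoequivalence of $\mathcal C$ with $g^2U=U$. If $N=H(gU)$ is faithful, then $N$ is tilting and $\tau$-tilting, and $\operatorname{End}_AN\cong A$.*

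*Proof.* Since $gU$ is cluster-tilting, the first assertion is (F4).

Suppose that $f\colon U\to U$ factors through $\operatorname{add}gU$. Then $h\circ f[-1]=0$ for every $h\colon P\to gU$, because $\operatorname{Hom}(gU[-1],gU)=0$. So the element $f[-1]$ of $A$ annihilates $N$, and $f=0$.

As $g$ exchanges $U$ and $gU$, it follows that no nonzero endomorphism of $gU$ factors through $\operatorname{add}U$. By (F3),

$$\operatorname{End}_AN\cong\operatorname{End}_{\mathcal C}(gU)\cong\operatorname{End}_{\mathcal C}(U)\cong A.\qquad\square$$

The ideal of endomorphisms of $U$ that factor through a given object was used in [BBT] to detect projective dimension. Here the involution lets the same ideal control the endomorphism algebra.

## 4. The symmetry

**Lemma 2.** *Put $c=r_{b-1}$.*

*(i) The quiver $\mu_RQ$ is the tree*

$$s_1\to\cdots\to s_a\to c\to t_0\to\cdots\to t_{a-1},\qquad r_1\to\cdots\to r_{b-1}=c.$$

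*Just before $\mu_R$ mutates at $r_i$, the only arrow into $r_i$ is $r_0\to r_i$.*

*(ii) Orient this tree so that the $s$-arm points towards $c$ (respectively, away from $c$). Then $\mu_S$ mutates only at sources (respectively, sinks), and its effect is to reverse that arm. The same holds for $\mu_T$ and the $t$-arm.*

*Proof.* (i) After mutating at $r_1,\dots,r_i$, the arrows among $r_0,\dots,r_b$ are

$$r_1\to\cdots\to r_i\to r_0,\qquad r_{i+1}\to r_i,\qquad r_0\to r_{i+1}\to\cdots\to r_b\to r_0.$$

This is clear for $i=1$. The next mutation, at $r_{i+1}$, cancels $r_i\to r_0$, creates $r_0\to r_{i+2}$, and reverses the three arrows at $r_{i+1}$. This gives the same description for $i+1$. For $i=b-1$ the displayed cycle has length two and is deleted. The branches are never affected.

(ii) Suppose the arm points towards $s_{a+1}:=c$. We claim that before the $m$-th bracket of $\mu_S$ is applied, the arm is

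$$s_1\leftarrow\cdots\leftarrow s_m\to s_{m+1}\to\cdots\to c .$$

If so, that bracket mutates at $s_m,s_{m-1},\dots,s_1$, each of which is a source when its turn comes. It reverses the edge $s_ms_{m+1}$ once and each edge to its left twice. The claim follows by induction, and after the last bracket the whole arm is reversed. The other cases follow by reversing all arrows or applying $\pi$. $\square$

**Proof of (5).** The arms of the tree have $a$, $a$ and $b-2$ vertices besides $c$, so it is $T_{a+1,a+1,b-1}$. A tree $T_{p,q,r}$ is Dynkin, Euclidean or wild according as $\frac1p+\frac1q+\frac1r-1$ is positive, zero or negative. Here

$$\frac2{a+1}+\frac1{b-1}-1=\frac{2-(a-1)(b-2)}{(a+1)(b-1)}.$$

The value $(a-1)(b-2)=0$ gives $\mathbb A_{2a+1}$ or $\mathbb D_{b+1}$, with $\mathbb D_3=\mathbb A_3$. The value $1$ gives $T_{3,3,2}=\mathbb E_6$. The value $2$ gives $T_{4,4,2}=\widetilde{\mathbb E}_7$ or $T_{3,3,3}=\widetilde{\mathbb E}_6$. $\square$

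Now stop halfway through $\mu$, at the cluster-tilting object

$$Z=\mu_T\mu_RU .$$

In its quiver $\Sigma$ all three arms point towards $c$, so **$\pi$ is an automorphism of $\Sigma$**. By (F1), $\pi$ induces a triangle autoequivalence $g$ of $\mathcal C\simeq\mathcal C_\Sigma$ with $g^2\cong\mathrm{id}$ and $gZ_v=Z_{\pi v}$.

Likewise $X_{Z_v}\mapsto X_{Z_{\pi v}}$ merely relabels a seed. It therefore defines a cluster automorphism $\sigma$ (see [ASS, §2]), and $\sigma$ has order two because $\pi$ does. Both $g$ and $\sigma$ commute with mutation. Hence, for every mutation sequence $\nu$,

$$g(\nu Z)_v=(\nu^\pi Z)_{\pi v},\qquad \sigma\big(X_{(\nu Z)_v}\big)=X_{(\nu^\pi Z)_{\pi v}}. \tag{a}$$

The sequence $\mu_T$ mutates $j+1$ times at $t_j$. In passing from $\mu_RU$ to $Z$ it mutates only at sinks, so

$$Z_{t_j}=U_{t_j}[-j-1],\qquad Z_{s_i}=U_{s_i}. \tag{b}$$

Applied to $Z$, the same sequence mutates only at sources, and so undoes these shifts. Thus $\nu=\mu_R^{-1}\mu_T$ satisfies $\nu Z=U$, while $\nu^\pi Z=\mu_R^{-1}\mu_SZ=\mu U$. For this $\nu$, formula (a) gives

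$$gU_v=(\mu U)_{\pi v},\qquad \sigma(x_v)=X_{gU_v}=(\mu\mathbf x)_{\pi v}. \tag{c}$$

## 5. The mirror image of $A[1]$ is $T$

**Lemma 3.** *$H(gU_v)=M(v)$ for every vertex $v$.*

*Proof.* **The branches.** From (b) and $gZ_v=Z_{\pi v}$ we get

$$gU_{t_j}=P_{s_{a-j}}[j+2],\qquad gU_{s_i}=P_{t_{a-i}}[i-a]. \tag{d}$$

For $0\le p<q\le a$ put $K(p,q)=\ker(I(s_q)\to I(s_p))$. If $q<a$, this is the uniserial module on $s_{p+1},\dots,s_q$, with minimal projective presentation $P(s_{q+1})\to P(s_{p+1})$. Hence $\tau K(p,q)=K(p+1,q+1)$, and by (F3)

$$H(gU_{t_j})=\tau^jI(s_{a-j})=\tau^jK(0,a-j)=K(j,a)=M(t_j).$$

Dually, $H(gU_{s_i})=\tau^{i-a}P(t_{a-i})=M(s_i)$.

**The vertices $r_i$ with $0<i<b$.** Put $Y=Z_{r_i}$, so that $gY=Y$. The vertex $r_i$ is mutated just once on the way from $U$ to $Z$. By Lemma 2(i), the exchange triangle is

$$U_{r_i}\to U_{r_0}\to Y\to U_{r_i}[1].$$

Its first map is nonzero, so up to a scalar it is given by the path $r_0\to\cdots\to r_i$. Applying $H$ and using $HU=0$ gives two descriptions.

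- $H(Y[-1])=\operatorname{coker}(P(r_i)\to P(r_0))$ has composition factors $t_0,\dots,t_{a-1},r_1,\dots,r_{i-1}$.
- $HY=\ker(I(r_i)\to I(r_0))$ is the uniserial module on $r_1,\dots,r_i$, generated at $r_1$.

Now apply $g$ to the triangle, and then $H$. Since $gU_{r_0}=U_{s_a}[1]$ by (d), we obtain an exact sequence

$$0\to H(Y[-1])\to H(gU_{r_i})\to I(s_a)\xrightarrow{\ \varphi\ }HY\to H(gU_{r_i}[1]).$$

We have $P(r_1)=M(t_{a-1})$, so $P_{r_1}$ is a summand of the rigid object $gU$, by the first part of the proof. Hence the last term of the sequence vanishes at $r_1$. As $HY$ is generated at $r_1$, the map $\varphi$ is onto. Its kernel has composition factors $s_1,\dots,s_a,r_{i+1},\dots,r_{b-1}$.

Thus $H(gU_{r_i})$ is zero at $r_i$ and one-dimensional at every other vertex. It is indecomposable by (F3), and its support is a tree. So all arrows in the support act by nonzero scalars, which can be rescaled to $1$. This is $M(r_i)$. $\square$

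**Proof of (3) and (4).** By Lemma 3, $gU_v$ is the object $M(v)$ of $\mathcal C$. By (c), the involution $\sigma$ exchanges $x_v$ and $X_{M(v)}$, and $\sigma(x_v)=(\mu\mathbf x)_{\pi v}$. Applying $g$ to the first equation of (c) gives $U_v=(\mu T)_{\pi v}$. $\square$

**Proof of (1) and (2).** By Proposition 1 and Lemma 3, it suffices to show that $T$ is faithful. Since $\dim e_vAe_w\le1$ for all $v,w$, the annihilator of $T$ is spanned by paths.

A nonzero path that misses some $r_i\in R$ lies in the support of $M(r_i)$. Any other nonzero path contains $R$ and misses $r_0$ or $r_b$, so it lies in the support of $M(r_0)$ or $M(r_b)$. In either case it acts nontrivially on $T$. $\square$

This completes the proof of the theorem.

## 6. Two remarks on the statement

**The case $b=1$.** Here $Q$ has a 2-cycle, which must be deleted before $\mathcal A(Q)$ is defined. Both of its arrows are zero in $A$, and two disjoint linear quivers remain. The type is then $\mathbb A_a\times\mathbb A_a$, so (5) requires $b\ge2$. Parts (1)–(4) hold by the same proof, with $R$ and $\mu_R$ empty and the vertex $c$ omitted.

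**Orientation.** The introduction of [SW] describes $\sigma$ as reversing the quiver. When the same convention is used for $T$ and $A[1]$, the map $X_{M(v)}\mapsto x_v$ preserves it. The reversing version also has order two, as follows.

Let $v\mapsto v^*$ be the anti-automorphism $s_i\leftrightarrow t_{a-i}$, $r_i\leftrightarrow r_{b-i}$ of $Q$, and let $\iota$ be the cluster automorphism $x_v\mapsto x_{v^*}$. Then $\iota\sigma$ sends the cluster of $T$ to $\mathbf x$ and reverses the quiver. It suffices to show that $\iota\sigma\iota=\sigma$.

The category $\mathcal C^{\rm op}$ is again an acyclic cluster category, in which $(U_{v^*})_v$ has endomorphism algebra $A$. Run the proof there. The initial seed becomes $(\iota\mathbf x,Q)$, so by (4) the resulting automorphism is $\iota\sigma\iota$. The functor $H$ becomes its $k$-dual $\operatorname{Hom}_{\mathcal C}(-,U[1])$, relabelled by $*$. By the table of supports, this duality takes $M(v)$ to $M(v^*)$. Hence (3) gives $\iota\sigma\iota(x_{v^*})=X_{M(v^*)}=\sigma(x_{v^*})$ for all $v$.
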